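\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
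\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[A short proof of the spherical generalised Mukai conjecture]{A Short Proof of the Generalised Mukai Conjecture for Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 14M27; Secondary: 14J45, 14M25}
\keywords{Cox ring, Fano variety, Mukai conjecture, Spherical variety, Tangent cone}

\begin{abstract}
We give a short proof of the generalised Mukai conjecture for \(\QQ\)-factorial spherical Fano varieties, a theorem of Gagliardi, Hofscheier, and Pearson. The inequality comes from the order of vanishing of a single determinant at the vertex of the Cox ring. Neither the characterisation of toric varieties by complexity nor the toric case of the conjecture is used.
\end{abstract}

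\maketitle

\section{Introduction}\label{sec:intro}
All varieties below are defined over \(\CC\).

For a Fano variety \(X\) of positive dimension, write \(\rho_X\) for the Picard number and \(\iota_X\) for the \emph{pseudo-index}, the least anticanonical degree of a rational curve in \(X\). Building on a conjecture of Mukai~\cite{Mukai}, Bonavero, Casagrande, Debarre, and Druel predicted that these two numbers, together with the dimension, single out the powers of projective space.

\begin{conjecture}[{\cite{BCDD}}, The generalised Mukai conjecture]\label{conj}
Every smooth Fano variety \(X\) satisfies \((\iota_X-1)\rho_X\le\dim X\), and equality holds precisely when \(X\cong(\PP^{\iota_X-1})^{\rho_X}\).
\end{conjecture}

A proof by Gromov--Witten theory has recently been announced~\cite{OpenAI}. It concerns smooth varieties only, whereas in the presence of a large group action the statement is known to survive singularities. This was shown for toric varieties in~\cite{Casagrande,Fujita}, for horospherical varieties in~\cite{Pasquier}, and for symmetric varieties in~\cite{GH17}. All of these are \emph{spherical}: they are normal varieties on which a connected reductive group \(G\) acts so that a Borel subgroup \(B\) has a dense orbit. Our purpose is to give a simpler proof of the following theorem of Gagliardi, Hofscheier, and Pearson, in which \(-K_X\) need not be Cartier and \(\iota_X\) need not be an integer.

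\begin{thm}[{\cite[Theorem~1.2]{GHP}}, The spherical generalised Mukai conjecture]\label{thm:main}
Every \(\QQ\)-factorial spherical Fano variety \(X\) satisfies
\[
    (\iota_X-1)\rho_X\le\dim X,
\]
and equality holds precisely when \(X\cong(\PP^{\iota_X-1})^{\rho_X}\).
\end{thm}

The proof in~\cite{GHP} rests on three substantial theorems. The first, \cite[Corollary~4.4]{GH17}, uses the combinatorial description of spherical Fano varieties to bound \((\iota_X-1)\rho_X\) by a linear program. A log canonical pair is then built from a solution of this program, in order to apply the second: the characterisation of toric varieties by complexity, which Brown, McKernan, Svaldi, and Zong~\cite{BMSZ} prove with the minimal model program. The third is Fujita's toric theorem~\cite{Fujita}, which settles the case of equality. The sequel~\cite{GHP26} takes the results of~\cite{GHP} as its input.

We use none of these three theorems. Our inputs are the four textbook facts stated in Section~\ref{sec:background} and the dictionary between toric varieties and polytopes. From them we derive two estimates. The first says that certain divisors have many components, counted with multiplicity.

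\begin{thm}\label{thm:lower}
Let \(X\) be a projective spherical variety, \(\LL\) a very ample line bundle, and \(Y\subseteq X\) a closed \(G\)-orbit. Then \(|\LL|\) has a \(B\)-stable member \(E\) which does not contain \(Y\). Any such \(E\) has at least \(\rk\Pic(X)\) components, and if one of them has multiplicity \(a\), then \(X\) contains a rational curve of \(\LL\)-degree at most \(a\).
\end{thm}

The second takes place in the Cox ring \(R\) of \(X\). Let \(\mm\subset R\) be the ideal of the vertex, spanned by the homogeneous elements of non-zero degree, and put \(\ord(f)\coloneqq\max\{k\mid f\in\mm^k\}\) for \(0\ne f\in R\).

\begin{thm}\label{thm:upper}
Let \(X\) be a projective spherical variety and \(d\coloneqq\dim X+\rk\Cl(X)\). There is a non-zero \(\sigma\in H^0(X,\OO_X(-K_X))\subset R\) such that
\[
    \ord(\sigma^k)\le kd\qquad\text{for all }k\ge1.
\]
If \(X\) is not isomorphic to a toric variety, then \(d\) may be replaced by \(d-1\).
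\end{thm}

The reason is that the tangent cone of \(\Spec R\) at the vertex is still multiplicity free, so its components have dense orbits. A \(d\times d\) determinant of vector fields therefore vanishes to order exactly \(d\), and \(\sigma\) is a factor of this determinant. On the other hand, for \(X\) as in Theorem~\ref{thm:main}, Theorem~\ref{thm:lower} forces \(\ord(\sigma^k)\) to grow at least like \(k\iota_X\rho_X\). Hence \(\iota_X\rho_X\le\dim X+\rho_X\).

\begin{rem}
Several ideas are taken from earlier work. For the anticanonical polarisation, Theorem~\ref{thm:lower} is in substance the estimate underlying~\cite{Casagrande}, \cite{Pasquier}, and~\cite[Section~4]{GH17}; our contribution is a direct proof, by rescaling an arc. Schubert curves are used as in~\cite{Pasquier}, and the averaging over vertices in the case of equality goes back to~\cite{Casagrande}. Working at the vertex of the Cox ring is an idea of~\cite{BMSZ}. Pearson~\cite{Pearson} also works there, with \(F\)-pure thresholds, to prove the Fano index version of the conjecture when the ambient toric variety is smooth. Anticanonical sections are obtained from vector fields in~\cite{Brion97}, and the freeness of the canonical module of a Cox ring, implicit in our proof, is well known (see~\cite{HK}). We have not found the tangent cone argument in the literature.
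\end{rem}

The three theorems are proved in Section~\ref{sec:proof}. There we also recover the refinement of Theorem~\ref{thm:main} by the absolute complexity, \cite[Proposition~3.8]{GHP}. Section~\ref{sec:examples} illustrates each of the two estimates.

\section{Recalling slices and Cox rings}\label{sec:background}
This section fixes notation and states the results which we quote. Let \(X\) be a projective spherical \(G\)-variety of dimension \(n\ge1\). Replacing \(G\) by a finite cover, we assume that all line bundles on \(X\) are \(G\)-linearisable. Fix a maximal torus \(T\subseteq B\), call the roots of \(B\) positive, and let \(B^-\) be the opposite Borel subgroup. A closed orbit \(Y\) is a flag variety. It has a unique \(B^-\)-fixed point \(y\), and \(By\) is dense in \(Y\), so a \(B\)-stable divisor contains \(Y\) if and only if it contains \(y\).

A \emph{color} is a \(B\)-stable prime divisor which is not \(G\)-stable. A simple root \(\alpha\) \emph{moves} a \(B\)-stable prime divisor if the root subgroup of \(-\alpha\) does not preserve it. For a parabolic subgroup \(Q\supseteq B\), we write \(Q=Q_uL_Q\) for the Levi decomposition with \(T\subseteq L_Q\).

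\begin{fact}[Local structure; {\cite{BLV}, \cite[Section~2]{Knop}}]\label{fact:slice}
Let \(\delta\) be a sum of \(B\)-stable prime divisors on a smooth \(G\)-variety \(X'\), and let \(Q\) be its stabiliser. There is a closed \(L_Q\)-stable subvariety \(Z_Q\subseteq X'\setminus\delta\) such that the action map \(Q_u\times Z_Q\to X'\setminus\delta\) is an isomorphism.
\end{fact}

The simple roots of \(L_Q\) are those which move no component of \(\delta\). As \(T\) centralises no non-trivial element of \(Q_u\), every \(T\)-fixed point of \(X'\setminus\delta\) lies in \(Z_Q\).

\begin{fact}[Toroidal models; {\cite[Section~29]{Timashev}}]\label{fact:toroidal}
There is a \(G\)-equivariant birational morphism \(\pi\colon X'\to X\), where \(X'\) is smooth and complete and no color of \(X'\) contains a \(G\)-orbit. If \(P\) is the stabiliser of the sum of all colors of \(X'\), then \(L_P\) acts on the slice \(Z_P\) through a quotient torus, for which \(Z_P\) is a toric variety.
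\end{fact}

\begin{fact}[Cox rings; {\cite[Section~4]{Brion07}, \cite[Sections~1.5, 1.6, 4.2]{ADHL}}]\label{fact:cox}
The group \(\Cl(X)\) is finitely generated, and \(R=\bigoplus_{[D]\in\Cl(X)}H^0(X,\OO_X(D))\) is a finitely generated normal domain of dimension \(d=n+\rk\Cl(X)\). Let \(S\coloneqq\Spec\CC[\Cl(X)]\).
\begin{enumerate}
\item There is a principal \(S\)-bundle \(p\colon U\to X_{\mathrm{reg}}\), where \(U\subseteq\Spec R\) is open with complement of codimension at least two. In particular, \(\OO(U)=R\).
\item An effective Weil divisor \(E\) has a canonical section \(s_E\in R_{[E]}\), unique up to a scalar, whose divisor on \(U\) is \(p^*E\). Up to scalars, \(s_{E+E'}=s_Es_{E'}\).
\item After passing to a finite cover, \(G\) acts on \(\Spec R\), commuting with \(S\), so that \(p\) is equivariant.
\end{enumerate}
\end{fact}

The degree of divisors in a projective embedding gives \(R\) a grading \(\deg\) by \(\ZZ_{\ge0}\), with degree zero part \(\CC\) and positive part \(\mm\). Thus \(\mm\) is a maximal ideal. The word \emph{homogeneous} will always refer to the grading by \(\Cl(X)\). By~(2), if \(E=\sum a_iD_i\) is effective and the \(D_i\) are prime, then
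\begin{equation}\label{eq:ord}
    \ord(s_E)\ge\sum a_i.
\end{equation}
If \(X\) is \(\QQ\)-factorial, then \(\rho_X=\rk\Pic(X)=\rk\Cl(X)\).

\begin{fact}[{\cite{VK}}]\label{fact:VK}
Let a connected reductive group act on an irreducible affine variety, not necessarily normal. A Borel subgroup has a dense orbit if and only if the coordinate ring is \emph{multiplicity free}, i.e.\ contains each simple module at most once.
\end{fact}

\section{The generalised Mukai conjecture for spherical varieties}\label{sec:proof}
We prove Theorems~\ref{thm:lower} and~\ref{thm:upper}, which are independent of each other, and then deduce Theorem~\ref{thm:main}.

\subsection{Constructing a rational curve}\label{sec:curve}
Fix a very ample \(G\)-linearised line bundle \(\LL\), which we use to embed \(X\) in projective space, and a closed orbit \(Y\) with \(B^-\)-fixed point \(y\).

\begin{lemma}\label{lem:span}
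There is a \(B\)-eigensection \(s\) of \(\LL\) with \(s(y)\ne0\). For any such \(s\), the divisor \(\divv(s)\) has at least \(\rk\Pic(X)\) components.
\end{lemma}
\begin{proof}
For any globally generated \(G\)-linearised line bundle, some simple module of sections restricts non-trivially, hence injectively, to \(Y\). Its highest weight vector does not vanish at \(y\). This gives \(s\).

Given a line bundle \(\mathcal{M}\) and \(k\gg0\), it also gives \(B\)-eigensections \(s_\pm\) of \(\LL^k\otimes\mathcal{M}^{\pm1}\) with \(s_\pm(y)\ne0\). The \(B\)-eigenfunction \(s_+s_-/s^{2k}\) is regular and non-zero at the \(T\)-fixed point \(y\), so it has weight zero and is therefore constant. Hence the divisor \(\divv(s_+)-k\divv(s)\), which represents \(\mathcal{M}\), is supported on \(\divv(s)\).
\end{proof}

Fix such a section \(s\), and a component \(D\) of \(\divv(s)\) with multiplicity \(a\). The next two lemmas are our two sources of rational curves.

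\begin{lemma}\label{lem:arc}
Let \(\phi\) be a holomorphic map from a disc around \(0\in\CC\) to \(X\), such that \(\phi^*s\) vanishes to order \(a\) at \(0\). Suppose that a one-parameter subgroup \(\lambda\) of \(T\) satisfies \(\lim_{t\to0}\lambda(t)\phi(z)=y\) for all \(z\ne0\). Then \(X\) contains a rational curve of degree at most \(a\).
\end{lemma}
\begin{proof}
Let \(s_1,\dots,s_N\) be a \(T\)-eigenbasis of the sections of \(\LL\) vanishing at \(y\). The functions \(x_j=s_j/s\) embed \(\{s\ne0\}\) as a closed subset of \(\CC^N\), with \(y\) at the origin, and \(\lambda(t)\) multiplies the \(j\)th coordinate by some \(t^{w_j}\). We may ignore the coordinates which vanish identically along \(\phi\). For the others, the hypothesis gives \(w_j>0\), and we write
\[
    x_j(\phi(z))=z^{-p_j}(c_j+O(z)),\qquad c_j\ne0.
\]
Some \(s_j\) is non-zero at \(\phi(0)\), so \(\max p_j=a\), and \(r\coloneqq\max p_j/w_j\) is positive. For \(u\in\CC^*\) and real \(\varepsilon\to0^+\), the \(j\)th coordinate of \(\lambda(\varepsilon^r)\phi(\varepsilon/u)\) is
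\[
    \varepsilon^{rw_j-p_j}\big(c_ju^{p_j}+O(\varepsilon)\big)\longrightarrow
    \begin{cases}c_ju^{p_j}&\text{if }p_j=rw_j,\\0&\text{otherwise.}\end{cases}
\]
The limit point lies in \(X\). As a function of \(u\), it is a non-constant polynomial map of degree at most \(a\).
\end{proof}

\begin{lemma}\label{lem:hessian}
Let \(\alpha\) be a simple root which moves \(D\). Then \(X\) contains a rational curve of degree \(a\), or there is a non-zero \(B\)-eigenfunction \(f_\alpha\in\CC(X)\) of weight \(-2\alpha\) which is regular at \(y\).
\end{lemma}
\begin{proof}
Let \(\chi\) be the weight of \(s\), and \(k\coloneqq\langle\chi,\alpha^\vee\rangle\). The point \(y\) is spanned by a lowest weight vector of \(H^0(X,\LL)^*\), whose weight is \(-\chi\) because \(s(y)\ne0\). So the orbit of \(y\) under the copy of \(\mathrm{SL}_2\) attached to \(\alpha\), a Schubert curve in \(Y\), is a rational normal curve of degree \(k\). We are done if \(k=a\).

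Suppose that \(k\ne a\). Let \((e,\alpha^\vee,F)\) be the \(\mathfrak{sl}_2\)-triple of \(\alpha\), and consider the classical Hessian
\[
    h\coloneqq(k-1)(Fs)^2-k\,s\,F^2s\in H^0(X,\LL^2),
\]
which has weight \(2\chi-2\alpha\). It is killed by \(e\), as \(eFs=ks\) and \(eF^2s=2(k-1)Fs\). It is killed by the other simple root vectors, as they commute with \(F\). So we can take \(f_\alpha=h/s^2\), provided that \(h\ne0\).

Since \(\alpha\) moves \(D\), the vector field \(F\) is transversal to \(D\) at a general point \(x\in D\). If the vector \(\hat x\) spans \(x\), then \(g(t)\coloneqq s(\exp(-tF)\hat x)=ct^a+O(t^{a+1})\) with \(c\ne0\). Therefore
\[
    h(\exp(-tF)\hat x)=(k-1)g'(t)^2-kg(t)g''(t)=c^2a(k-a)t^{2a-2}+O(t^{2a-1}),
\]
which is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The \(B\)-stable members of \(|\LL|\) are the divisors of \(B\)-eigensections. By Lemma~\ref{lem:span}, it remains to find a rational curve of degree at most \(a\). By Lemma~\ref{lem:hessian}, we may assume that \(f_\alpha\) exists for every simple root \(\alpha\) moving \(D\). We construct \(\lambda\) and \(\phi\) as in Lemma~\ref{lem:arc}.

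Take \(\pi\colon X'\to X\) and \(P\) from Fact~\ref{fact:toroidal}. Let \(y'\) be the \(B^-\)-fixed point of a closed orbit over \(Y\), so that \(\pi(y')=y\). It lies on no color, so it is a fixed point of the toric variety \(Z_P\). Hence there is a one-parameter subgroup \(\lambda\) of the centre of \(L_P\) with
\[
    \lim_{t\to0}\lambda(t)z=y'\qquad\text{for all \(z\) in the open torus orbit }Z_P^\circ\subseteq Z_P.
\]
Note that \(\Omega\coloneqq P_uZ_P^\circ\) is the open \(B\)-orbit. If \(\alpha\) moves \(D\), then \(f_\alpha\) has no zeros or poles on \(\Omega\), and it vanishes at the \(T\)-fixed point \(y'\) because its weight is non-zero. Letting \(t\to0\) in \(f_\alpha(\lambda(t)z)=t^{2\langle\alpha,\lambda\rangle}f_\alpha(z)\), we find \(\langle\alpha,\lambda\rangle>0\).

Let \(D'\subset X'\) be the strict transform of \(D\), and apply Fact~\ref{fact:slice} to the sum \(\delta\) of the colors other than \(D'\). This gives \(Q\supseteq P\) and a projection \(\psi\colon X'\setminus\delta\to Z_Q\), which is \(Q_u\)-invariant and \(T\)-equivariant and fixes \(y'\). A simple root of \(L_Q\) either belongs to \(L_P\), and is zero on \(\lambda\), or moves \(D\), and is positive on \(\lambda\). So conjugation by \(\lambda(t)\) contracts \(P_u\cap L_Q\) to the identity as \(t\to0\). Since \(P_u=Q_u(P_u\cap L_Q)\), each \(x\in Z_Q\cap\Omega\) equals \(\psi(uz)\) for some \(u\in P_u\cap L_Q\) and \(z\in Z_P^\circ\), and then
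\[
    \lambda(t)x=\psi\big(\lambda(t)u\lambda(t)^{-1}\cdot\lambda(t)z\big)\longrightarrow y'.
\]

Finally, \(D'\) is not contained in \(\delta\), and \(D'\), \(\Omega\), and \(\pi^*s\) are all invariant under \(Q_u\subseteq B\). In view of the product \(Q_u\times Z_Q\), the open set \(Z_Q\cap\Omega\) is dense in the smooth variety \(Z_Q\), and the restriction of \(\pi^*s\) to \(Z_Q\) vanishes to order \(a\) along the prime divisor \(D'\cap Z_Q\). A small disc in \(Z_Q\), transversal to this divisor at a general point, lies in \(\Omega\) away from its centre. Composing it with \(\pi\) gives \(\phi\).
\end{proof}

\subsection{Bounding the order at the vertex}\label{sec:vertex}
We use the notation of Fact~\ref{fact:cox}. The connected reductive group \(\Gamma\coloneqq G\times S^\circ\) acts on \(R\), and \(\Lie\Gamma\) acts by derivations. Both actions preserve the grading, and hence \(\mm\).

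\begin{lemma}\label{lem:det}
There are \(\xi_1,\dots,\xi_d\in\Lie\Gamma\) and homogeneous \(x_1,\dots,x_d\in\mm\) such that \(W\coloneqq\det(\xi_ix_j)\) is non-zero and satisfies \(\ord(W^k)=kd\) for all \(k\ge1\).
\end{lemma}
\begin{proof}
The preimage under \(p\) of the open \(B\)-orbit is a single orbit of \(B\times S\). Being irreducible, it is a single orbit of \(B\times S^\circ\). So \(R\) is a multiplicity free \(\Gamma\)-module, by Fact~\ref{fact:VK}. By complete reducibility, the same holds for \(\gr R\coloneqq\bigoplus_k\mm^k/\mm^{k+1}\) and for its quotient modules.

The tangent cone \(\Spec\gr R\subseteq(\mm/\mm^2)^*\) has dimension \(d\). Take a \(d\)-dimensional irreducible component, with its reduced structure. It is \(\Gamma\)-stable, and Fact~\ref{fact:VK} shows that it has a dense orbit \(\Gamma c\). Choose \(\xi_1,\dots,\xi_d\) whose vector fields are linearly independent at \(c\). The classes \(\bar x\) of homogeneous elements \(x\in\mm\) span \(\mm/\mm^2\), so we can choose \(x_1,\dots,x_d\) such that the polynomial \(\det(\xi_i\bar x_j)\) is non-zero at \(c\). Now \(W\in\mm^d\), and this polynomial gives its class in \(\mm^d/\mm^{d+1}\). That class is therefore not nilpotent in \(\gr R\), which is the assertion.
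\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Regard the \(\xi_i\) as \(S\)-invariant vector fields on \(U\), so that
\[
    W=\langle\xi_1\wedge\dots\wedge\xi_d,\ \mathrm{d}x_1\wedge\dots\wedge \mathrm{d}x_d\rangle.
\]
As \(S\) is abelian, the vertical tangent bundle of \(p\) is equivariantly trivial, and so \(\bigwedge^dT_U\cong p^*\bigwedge^nT_{X_{\mathrm{reg}}}\) equivariantly. Thus the non-zero invariant section \(\xi_1\wedge\dots\wedge\xi_d\) descends to \(X_{\mathrm{reg}}\), and its zero divisor is \(p^*E\) for an effective anticanonical divisor \(E\) on \(X\). Put \(\sigma\coloneqq s_E\). Then \(\theta\coloneqq\sigma^{-1}\xi_1\wedge\dots\wedge\xi_d\) is regular on \(U\), and
\[
    W=\sigma J,\qquad\text{where }J\coloneqq\langle\theta,\ \mathrm{d}x_1\wedge\dots\wedge \mathrm{d}x_d\rangle\in\OO(U)=R.
\]
Lemma~\ref{lem:det} gives \(\ord(\sigma^k)\le k(d-\ord J)\).

It remains to show that \(X\) is toric if \(J\notin\mm\). Since \(W\) and \(\sigma\) are homogeneous, so is \(J\), which must then be a non-zero constant. Hence \(\mathrm{d}x_1,\dots,\mathrm{d}x_d\) trivialise the cotangent bundle of \(U\). For homogeneous \(f\in\mm\), write \(\mathrm{d}f=\sum f_j\,\mathrm{d}x_j\) with \(f_j\in\OO(U)=R\). Contracting with the Euler vector field of the grading \(\deg\) yields
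\[
    \deg(f)\,f=\sum_j\deg(x_j)\,f_jx_j.
\]
So the \(x_j\) generate the ideal \(\mm\), and hence the algebra \(R\). As \(\dim R=d\), they are algebraically independent. For \(\LL\) ample, \(X=\Proj\bigoplus_kR_{k[\LL]}\) is now the \(\Proj\) of an algebra spanned by monomials, so the normal variety \(X\) is toric.
\end{proof}

\subsection{Proof of the spherical generalised Mukai conjecture}\label{sec:main-proof}
Let \(X\) be a \(\QQ\)-factorial spherical Fano variety. Write \(\iota=\iota_X\) and \(\rho=\rho_X\), so that \(d=n+\rho\), and fix \(q>0\) such that \(\LL\coloneqq\OO_X(-qK_X)\) is a very ample line bundle. For each closed orbit \(Y\), Theorem~\ref{thm:lower} provides a \(B\)-stable divisor \(E_Y\in|\LL|\) which does not contain \(Y\). It has at least \(\rho\) components, each of multiplicity at least \(q\iota\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The inequality.} Let \(V\subseteq H^0(X,\LL)\) be spanned by the canonical sections of all \(G\)-translates of the divisors \(E_Y\). By~\eqref{eq:ord}, \(V\subseteq\mm^{q\iota\rho}\). The base locus of \(V\) is closed and \(G\)-stable and contains no closed orbit, so it is empty. As \(\LL\) is ample, its section ring is then a finite module over the subalgebra generated by \(V\). So there is a \(k_0\) such that \(H^0(X,\LL^k)=V^{k-k_0}\cdot H^0(X,\LL^{k_0})\) for all \(k\ge k_0\). For the section \(\sigma\) of Theorem~\ref{thm:upper} we have \(\sigma^{qk}\in H^0(X,\LL^k)\), and therefore
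\[
    q\iota\rho\,(k-k_0)\le\ord(\sigma^{qk})\le qkd.
\]
Letting \(k\to\infty\) gives \(\iota\rho\le d\), that is, \((\iota-1)\rho\le n\). If \(X\) is not toric, the same argument gives \(\iota\rho\le d-1\).

\emph{The case of equality.} If \(X\cong(\PP^{\iota-1})^\rho\), then equality is clear. Conversely, suppose that \(\iota\rho=d\). Then \(X\) is toric, with \(d\) invariant prime divisors \(D_1,\dots,D_d\). Its anticanonical polytope is
\[
    \Pi=\Big\{b\in\QQ_{\ge0}^d\ \Big|\ \sum b_jD_j\sim_\QQ-K_X\Big\},
\]
where the character lattice is identified with the lattice of principal divisors in \(\ZZ^d\) (see~\cite[Chapters~4 and~6]{CLS}). Since \(X\) is \(\QQ\)-factorial, \(\Pi\) is simple, and each vertex has exactly \(\rho\) non-zero coordinates. These are at least \(\iota\), by Theorem~\ref{thm:lower} applied to the torus action and the fixed point corresponding to the vertex. So \(\sum b_j\ge\iota\rho=d\) on \(\Pi\). Equality holds at the relative interior point \((1,\dots,1)\), hence everywhere on \(\Pi\). Thus every non-zero coordinate of every vertex equals \(\iota\).

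Number the divisors so that \(b=\iota(e_1+\dots+e_\rho)\) is a vertex. For \(j>\rho\), the edge from \(b\) along which the \(j\)th coordinate becomes positive must end at \(b+\iota(e_j-e_i)\) for some \(i\le\rho\). So \(D_j-D_i\) has finite order \(m\) in \(\Cl(X)\), and the edge has lattice length \(\iota/m\). This length is the anticanonical degree of the corresponding invariant rational curve, so \(m=1\) and \(D_j\sim D_i\).

It follows that \(D_1,\dots,D_\rho\) generate \(\Cl(X)\), and so form a basis of it. Since \(\sum_{j=1}^dD_j\sim_\QQ\iota(D_1+\dots+D_\rho)\), each basis class contains exactly \(\iota\) of the \(D_j\). Hence \(\Pi\) is, as a lattice polytope, the \(\iota\)th dilate of a product of \(\rho\) standard simplices of dimension \(\iota-1\), and \(X\cong(\PP^{\iota-1})^\rho\).
\end{proof}

\subsection{A remark on the absolute complexity}
Let \(\gamma(X)\) be the infimum of \(n+\rho-\sum a_i\) over all log canonical pairs \((X,\sum a_iD_i)\) with \(D_i\) prime, \(a_i\ge0\), and \(\sum a_iD_i\sim_\QQ-K_X\). The following refinement was not needed above. For completeness, we show that it also follows from Theorem~\ref{thm:lower}. The deduction is not new: it combines the convexity statement of~\cite[Lemma~13.3]{GH15} with the construction of~\cite[Section~3.2]{GHP}.

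\begin{prop}[{\cite[Proposition~3.8]{GHP}}]
Every \(\QQ\)-factorial spherical Fano variety \(X\) satisfies \((\iota_X-1)\rho_X+\gamma(X)\le\dim X\).
\end{prop}
\begin{proof}
We quote two more standard facts. The \(G\)-invariant \(\QQ\)-valued valuations of \(\CC(X)\), viewed as linear forms on the weights of \(B\)-eigenfunctions, form a rational polyhedral convex cone \(\V\) \cite[Sections~20--22]{Timashev}. On the model \(X'\) of Fact~\ref{fact:toroidal}, the sum \(\partial\) of the \(G\)-stable prime divisors has simple normal crossings, and there is an anticanonical divisor \(A\) which is the sum of \(\partial\) and an effective combination of colors \cite[Proposition~4.1]{Brion97}.

Write \(E_Y=q\pi_*A+\divv(f_Y)\), with \(f_Y\) a \(B\)-eigenfunction. The centre on \(X\) of any \(v\in\V\) contains a closed orbit \(Y\). At the generic point of \(Y\) the function \(f_Y^{-1}\) is regular, so \(v(f_Y)\le0\). By Farkas' lemma, there are rational \(t_Y\ge0\) with sum \(1\) such that \(\sum t_Yv(f_Y)\le0\) for all \(v\in\V\). On \(X'\), the divisor \(A+\frac1q\sum t_Y\divv(f_Y)\) therefore has coefficients at most \(1\) along \(\partial\). Its push-forward \(\frac1q\sum t_YE_Y\) is effective, with coefficient sum at least \(\iota\rho\).

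Each color of \(X'\) is basepoint free, because its base locus is \(G\)-stable. In the divisor just constructed, replace each color by the average of \(N\gg0\) general members of its linear system. By Bertini's theorem, the result \(\Delta'\) has simple normal crossing support and coefficients at most \(1\). As \(K_{X'}+\Delta'\sim_\QQ0\), we have \(K_{X'}+\Delta'=\pi^*(K_X+\pi_*\Delta')\). So \((X,\pi_*\Delta')\) is log canonical, and \(\pi_*\Delta'\sim_\QQ-K_X\) is still effective with coefficient sum at least \(\iota\rho\). Hence \(\gamma(X)\le n+\rho-\iota\rho\).
\end{proof}

\section{Two examples}\label{sec:examples}
The first example shows why Schubert curves do not suffice in Section~\ref{sec:curve}, and the second shows that the bound \(d-1\) in Theorem~\ref{thm:upper} is attained.

\begin{example}
Let \(G=\mathrm{SL}_2\) act on the plane \(X=\PP^2\) of binary quadratic forms, and let \(\LL=\OO(1)\), whose sections have the basis \(s,Fs,F^2s\). Here \(k=2\), and the closed orbit \(Y\) is the conic defined by \(h=(Fs)^2-2sF^2s\). The divisor of \(s\) is a tangent line \(D\), with \(a=1\). The only Schubert curve is \(Y\) itself, and its degree is too large. For \(\lambda=\alpha^\vee\), the coordinates \(x_1=Fs/s\) and \(x_2=F^2s/s\) have \((w_1,w_2)=(2,4)\), and a general arc through \(D\) has \((p_1,p_2)=(1,1)\). So \(r=1/2\), and Lemma~\ref{lem:arc} produces the line \(x_2=0\), which is tangent to \(Y\) at \(y\).
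\end{example}

\begin{example}
Let \(X\subset\PP^{n+1}\) be a smooth quadric with \(n\ge3\). Its Cox ring is its homogeneous coordinate ring, so \(\Spec R\) is its own tangent cone and \(d=n+1\). The determinant \(W\) is a form of degree \(n+1\). It is the product of the anticanonical section \(\sigma\), of degree \(n\), and the linear form \(J\). Thus \(\ord(\sigma^k)=k(d-1)\), in agreement with \(\iota_X\rho_X=n\).
\end{example}

\end{document}
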